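\documentclass[10pt]{article}
\usepackage[a4paper, total={5.8in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pk}{\mathcal{P}_k(\T)}
\newcommand{\E}{\mathcal{E}_h}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{On the order of convergence of the scalar flux in discontinuous Galerkin methods for neutron transport}
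\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case order of convergence of the scalar flux when the neutron transport equation is discretized by the upwind discontinuous Galerkin method of degree $k\geq0$ on general polytopal meshes. The order is $k+\frac34$, which improves on the classical order $k+\frac12$ under the same regularity of the solution. For isotropic sources that are only square integrable, the order is $\frac12$. Both exponents are sharp for every $k$, and both persist, up to an arbitrarily small loss, for bounded measurable cross sections.
\end{abstract}

\section{Introduction}

The discontinuous Galerkin (DG) method was introduced by Reed and Hill~\cite{RH} to solve the neutron transport equation on unstructured meshes. We consider this equation in the form
\begin{equation}\label{eq:model}
\begin{aligned}
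v\cdot\nabla u+\sigma u-Qu&=f &&\text{in }\Omega\times\Sph,\\
u&=g &&\text{on }\Gamma_-,
\end{aligned}
\end{equation}
where $\Omega\subset\R^d$, $d\geq2$, is a bounded, open, convex polytope, $\Sph$ is the unit sphere, $\Gamma_-$ is the inflow boundary, $\sigma$ is the total cross section and $Q$ is the scattering operator. The unknown $u(x,v)$ is called the \emph{angular flux}. The quantity usually wanted in applications is its average $\avg{u}$ over the directions $v$, called the \emph{scalar flux}, since this determines the reaction rates.

For a single direction and polynomials of degree $k$, Lesaint and Raviart~\cite{LR} proved convergence of order $k$ in $L^2$ on general triangulations. Johnson and Pitk\"aranta~\cite{JP86} raised this to $k+\frac12$, and Peterson~\cite{Pet} showed that no more can be expected in general. The order $k+1$ is known on special meshes~\cite{Ric,CDG}. For the full problem~\eqref{eq:model}, the error in the scalar flux was analysed in~\cite{JP83,Asa86,Asa98} for linear elements and constant cross sections, using the regularity of the exact scalar flux. Estimates of order $k+\frac12$ for smooth angular fluxes are given in~\cite{HHE}, and in~\cite{HHRSW} for polytopal meshes. The authors of~\cite{HHRSW} observe order $k+1$ in their computations and point out that it is not guaranteed on general meshes. Superconvergence in negative norms is studied in~\cite{GPR} for rectangular meshes and constant cross sections. For heterogeneous media, an analysis with piecewise H\"older cross sections is available in slab geometry~\cite{GPS}.

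To the best of our knowledge, all $L^2$ bounds for the scalar flux on general meshes inherit the loss of half an order from the theory for a single direction. Yet Peterson's mesh is tailored to one direction, whereas the scalar flux involves all of them. This raises the question of how much of the loss survives the averaging. We show that, in the worst case, exactly half of it does.

\paragraph{Role of the angular average.}
The exponent can be predicted by an informal argument, in which we ignore the boundary and take $\sigma=1$ and $Q=0$. The error $e$ is of size $h^{k+1/2}$ in $L^2$. The residual $v\cdot\nabla e+e$ is orthogonal to piecewise polynomials, and it is of the smaller size $h^{k+1}$ in $H^{-1}$. Fix a frequency $\xi$ and a number $t>0$. The directions with $\abs{v\cdot\xi}\leq t\abs{\xi}$ have measure of order $t$, so they contribute $t^{1/2}h^{k+1/2}$ to the norm of $\avg{e}$. For the other directions we can divide the residual by the symbol $1+\mathrm{i}v\cdot\xi$, which gives a contribution $t^{-1/2}h^{k+1}$. The two balance at $t=h^{1/2}$, where both equal $h^{k+3/4}$.

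This division of the directions is the basis of the velocity averaging lemmas~\cite{Ago,GLPS}, see also~\cite{PS} for right-hand sides with a full spatial derivative. Such lemmas were used in~\cite{WN} to prove compactness of finite volume approximations. Here we use the same division quantitatively, in a duality argument.

\paragraph{Contributions.}
Let $u_h$ be the upwind DG approximation of degree $k\geq0$. For Lipschitz $\sigma$, we prove in Theorem~\ref{thm:upper} that
\begin{equation}\label{eq:intro1}
\norm{\avg{u-u_h}}_{L^2(\Omega)}\lesssim h^{k+3/4}\norm{u}_{L^2(\Sph;H^{k+1}(\Omega))}.
\end{equation}
If $g=0$ and $f=q(x)$ is independent of $v$, then, with no assumption on the regularity of $u$,
\begin{equation}\label{eq:intro2}
\norm{\avg{u-u_h}}_{L^2(\Omega)}\lesssim h^{1/2}\norm{q}_{L^2(\Omega)}.
\end{equation}
The method is not modified and the solution is not postprocessed. The meshes may be graded, may have hanging nodes and may have arbitrarily small faces. Both bounds also hold for the spatial error of discrete ordinates methods with angular spacing of order $h^{1/2}$ or less. With exact angular integration, they extend to every $\sigma\in L^\infty(\Omega)$ that is bounded away from zero, at the price of an arbitrarily small loss in the exponents. In particular, the mesh need not resolve material interfaces. This extension rests on a bound for the angular regularity of transport solutions in rough media.

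Theorem~\ref{thm:lower} shows that neither~\eqref{eq:intro1} nor~\eqref{eq:intro2} can be improved, for any $k\geq0$. The examples use shape-regular triangulations for $k=0$, and polygonal meshes with many small edges for $k\geq1$. Remark~\ref{rem:scope} states what these examples leave undecided.

\section{Notation and setting}

Let $\mu$ be a Borel probability measure on $\Sph$, and write $\avg{w}(x)\coloneqq\int_\Sph w(x,v)\dd\mu(v)$. If $\mu$ is a quadrature rule, then~\eqref{eq:model} is the discrete ordinates system. We denote the inner product and norm of $L^2(\Omega\times\Sph)$ by $(\cdot,\cdot)$ and $\norm{\cdot}$, and those of $L^2(\Omega)$ by $(\cdot,\cdot)_\Omega$ and $\norm{\cdot}_\Omega$. For integers $r\geq1$, let $X^r\coloneqq L^2(\Sph;H^r(\Omega))$, with norm $\norm{\cdot}_r$.

Let $n$ be the outward normal on $\p\Omega$, let $\Gamma_\pm\coloneqq\{(x,v)\in\p\Omega\times\Sph:\pm v\cdot n>0\}$, and let $\Gamma\coloneqq\Gamma_+\cup\Gamma_-$. Inner products and norms on these sets, written $(\cdot,\cdot)_\Gamma$, $\abs{\cdot}_\Gamma$ and so on, carry the weight $\abs{v\cdot n}$. The graph space $W$ consists of the functions for which
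\begin{equation}
\norm{w}_W^2\coloneqq\norm{w}^2+\norm{v\cdot\nabla w}^2+\abs{w}_\Gamma^2
\end{equation}
is finite. Its elements are absolutely continuous along almost every line in the direction $v$, which defines their traces. Note that $X^1\subset W$.

We assume that $\sigma\in L^\infty(\Omega)$ and that
\begin{equation}
Qw=\sum_{i,j=1}^J\kappa_{ij}(x)\,m_i(v)\avg{m_jw},
\end{equation}
where $\kappa_{ij}\in L^\infty(\Omega)$ and the $m_i$ are Lipschitz on $\Sph$. This covers isotropic scattering and finite Legendre expansions. We also assume that, for some $\sigma_0>0$,
\begin{equation}\label{eq:coercive}
\sigma\geq\sigma_0,\qquad(\sigma w-Qw,w)\geq\sigma_0\norm{w}^2\quad\forall w\in L^2(\Omega\times\Sph).
\end{equation}
The operator $v\cdot\nabla$ with zero inflow is maximal accretive, and inflow data can be lifted along characteristics. Hence~\eqref{eq:model} has a unique solution $u\in W$, and $\norm{u}_W\lesssim\norm{f}+\abs{g}_{\Gamma_-}$, see~\cite[Chapter~XXI]{DL}.

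Let $0<h\leq1$ be the mesh size. We work under either one of the following hypotheses, each of which fixes an exponent $s$.
\begin{itemize}
\item[(A)] The function $\sigma$ is Lipschitz, and $\mu\{v:\abs{v\cdot\omega}\leq\rho\}\leq C_\mu\rho$ for all $\omega\in\Sph$ and all $\rho\geq h^{1/2}$. In this case $s\coloneqq\frac12$.
\item[(B)] The measure $\mu$ is the normalized surface measure. In this case $s$ is any fixed number in $(0,\frac12)$.
\end{itemize}
The condition on $\mu$ in (A) holds for the surface measure. It also holds, for instance, for $N\geq h^{-1/2}$ equally spaced and equally weighted directions on the circle.

Throughout, $m$ denotes a Lipschitz function on $\Sph$; the choice $m=1$ gives the scalar flux. We write $a\lesssim b$ if $a\leq Cb$, where $C$ may depend on $\Omega$, $k$, $s$, $C_\mu$, the stated bounds on the coefficients and on $m$, and the constant $C_\T$ in~\eqref{eq:approx} below.

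\subsection{Splitting of transport solutions}

Let $\alpha$ be a bounded Lipschitz function on $\R^d$ with a positive lower bound. The inverse of $\alpha+v\cdot\nabla$ on $L^2(\R^d\times\Sph)$ is
\begin{equation}\label{eq:resolvent}
R_\alpha G(x,v)=\int_0^\infty\exp\Big(-\int_0^\tau\alpha(x-\tau'v)\dd\tau'\Big)G(x-\tau v,v)\dd\tau.
\end{equation}
The convexity of $\Omega$ has two consequences, as in~\cite{GLPS}. First, if $G$ vanishes outside $\Omega$, then $R_\alpha G$ has zero trace on $\Gamma_-$. Second, almost every line meets $\p\Omega$ at most twice, so the embedding $H^1(\R)\subset L^\infty(\R)$ gives
\begin{equation}\label{eq:restrict}
\norm{w|_\Omega}_W\lesssim\norm{w}_{L^2(\R^d\times\Sph)}+\norm{v\cdot\nabla w}_{L^2(\R^d\times\Sph)}.
\end{equation}
A hat denotes the unitary Fourier transform in $x$.

\begin{lemma}[Free transport]\label{lem:free}
Let $0<t\leq1$, $G\in L^2(\R^d\times\Sph)$ and $a\in L^2(\R^d)$. Suppose that, for almost every $\xi$,
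\begin{equation}\label{eq:slab}
\int_{\abs{v\cdot\xi}\leq\rho\abs{\xi}}\abs{\widehat G(\xi,v)}^2\dd\mu(v)\leq\rho^{2s}a(\xi)^2\qquad\forall\rho\geq t.
\end{equation}
Then $R_1G=w_0+w_1$, where
\begin{equation}
\norm{w_0}_{L^2(\R^d\times\Sph)}+\norm{v\cdot\nabla w_0}_{L^2(\R^d\times\Sph)}+t\norm{w_1}_{L^2(\Sph;H^1(\R^d))}\lesssim t^s\norm{a}_{L^2(\R^d)}.
\end{equation}
\end{lemma}

\begin{proof}
The transform of $R_1G$ is $\widehat G/(1+\mathrm{i}v\cdot\xi)$. Let $\widehat w_0$ be its restriction to the set where $\abs{v\cdot\xi}\leq t\abs{\xi}$, and let $\widehat w_1$ be the remainder. The bound on $w_0$ follows from~\eqref{eq:slab} with $\rho=t$, and the $L^2$ bound on $w_1$ follows from~\eqref{eq:slab} with $\rho=1$. On the set where $2^jt\abs{\xi}<\abs{v\cdot\xi}\leq2^{j+1}t\abs{\xi}$, we have $\abs{\xi}\abs{\widehat w_1}\leq(2^jt)^{-1}\abs{\widehat G}$. Therefore
\[
\int_\Sph\abs{\xi}^2\abs{\widehat w_1}^2\dd\mu\leq\sum_{j\geq0}(2^jt)^{-2}(2^{j+1}t)^{2s}a(\xi)^2\lesssim t^{2s-2}a(\xi)^2,
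\]
and we integrate over $\xi$.
\end{proof}

When $\sigma$ is rough, we shall verify~\eqref{eq:slab} by means of regularity in $v$. The point is that multiplication by $\sigma(x)$ destroys regularity in $x$ but has no effect on regularity in $v$. We use two facts about $H^s(\Sph)$ for $0<s<\frac12$, which are derived in Appendix~\ref{app}: uniformly in $\omega\in\Sph$ and $c\in[-1,1]$,
\begin{equation}\label{eq:sphere}
\big\lVert\abs{v\cdot\omega}^{-s}\chi\big\rVert_{L^2(\Sph)}+\norm{\one_{\{v\cdot\omega>c\}}\chi}_{H^s(\Sph)}\lesssim\norm{\chi}_{H^s(\Sph)}\qquad\forall\chi\in H^s(\Sph).
\end{equation}

\begin{lemma}[Angular regularity]\label{lem:angular}
Assume \textup{(B)}. Let $\psi\in L^2(\Omega)$, and let $\varphi\in W$ solve $v\cdot\nabla\varphi+\sigma\varphi=m\psi$ with $\varphi=0$ on $\Gamma_-$. Then $\norm{\varphi}_{L^2(\Omega;H^s(\Sph))}\lesssim\norm{\psi}_\Omega$.
\end{lemma}

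\begin{proof}
Let $Y\coloneqq L^2(\R^d;H^s(\Sph))$, and let $\lambda>0$ be a constant. At the frequency $\xi=\abs{\xi}\omega$, the operator $R_\lambda$ multiplies by $\beta(v\cdot\omega)$, where $\beta(c)\coloneqq(\lambda+\mathrm{i}\abs{\xi}c)^{-1}$. We have
\[
\beta(v\cdot\omega)=\beta(-1)+\int_{-1}^1\beta'(c)\one_{\{v\cdot\omega>c\}}\dd c,\qquad\abs{\beta(-1)}+\int_{-1}^1\abs{\beta'(c)}\dd c\leq\frac{1+\pi}{\lambda}.
\]
By~\eqref{eq:sphere} and Plancherel's theorem, $R_\lambda$ has norm at most $C_s/\lambda$ on both $Y$ and $L^2(\R^d\times\Sph)$, with $C_s$ independent of $\lambda$.

Choose $\lambda=2C_s\norm{\sigma}_{L^\infty(\Omega)}$, and let $\widetilde\varphi\coloneqq\mathrm{e}^{-\lambda v\cdot x}\varphi$. Since $\abs{v}=1$, this function solves $(\lambda+v\cdot\nabla+\sigma)\widetilde\varphi=\mathrm{e}^{-\lambda v\cdot x}m\psi$ with zero inflow. After extending all functions by zero, we obtain
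\[
\widetilde\varphi+\one_\Omega R_\lambda(\sigma\widetilde\varphi)=\one_\Omega R_\lambda\big(\mathrm{e}^{-\lambda v\cdot x}m\psi\big).
\]
The operator $\one_\Omega R_\lambda\sigma$ has norm at most $\frac12$ on both spaces. Hence $\widetilde\varphi$ is given by a Neumann series, and this series converges in $Y$. Finally, the functions $m$ and $\mathrm{e}^{\pm\lambda v\cdot x}$ are Lipschitz in $v$, uniformly for $x\in\Omega$, so they are bounded multipliers of $H^s(\Sph)$.
\end{proof}

We need the next result both for~\eqref{eq:model} and for the adjoint problem
\begin{equation}\label{eq:adjoint}
-v\cdot\nabla\varphi+\sigma\varphi-Q^*\varphi=m\psi\quad\text{in }\Omega\times\Sph,\qquad\varphi=0\quad\text{on }\Gamma_+.
\end{equation}

\begin{theorem}[Splitting]\label{thm:split}
Assume \textup{(A)} or \textup{(B)}, and let $\psi\in L^2(\Omega)$. Let $\varphi\in W$ solve either~\eqref{eq:adjoint}, or~\eqref{eq:model} with $f=m\psi$ and $g=0$. Then $\varphi=\varphi_0+\varphi_1$, with $\varphi_0\in W$, $\varphi_1\in X^1$ and
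\begin{equation}\label{eq:split}
\norm{\varphi_0}_W+h^{1/2}\norm{\varphi_1}_1\lesssim h^{s/2}\norm{\psi}_\Omega.
\end{equation}
\end{theorem}

\begin{proof}
The reversal $v\mapsto-v$ turns~\eqref{eq:adjoint} into a problem of the form~\eqref{eq:model} and preserves all hypotheses. It therefore suffices to treat~\eqref{eq:model}. Since $\norm{\varphi}\lesssim\norm{\psi}_\Omega$, we have $Q\varphi=\sum_im_i\psi_i$, with $\psi_i$ independent of $v$ and $\norm{\psi_i}_\Omega\lesssim\norm{\psi}_\Omega$. Moving this term to the right-hand side and using linearity, we may assume that $Q=0$. Let $t\coloneqq h^{1/2}$, and extend $\psi$ by zero.

Under (A), the function $G\coloneqq m\psi$ satisfies~\eqref{eq:slab} with $a=C\abs{\widehat\psi}$. Let $R_1G=w_0+w_1$ as in Lemma~\ref{lem:free}. Extend $\sigma$ to a Lipschitz function on $\R^d$ with the same bounds. Then $\varphi$ is the restriction to $\Omega$ of
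\[
R_\sigma G=\big[w_0+R_\sigma((1-\sigma)w_0)\big]+\big[w_1+R_\sigma((1-\sigma)w_1)\big].
\]
The operators $R_\sigma$ and $v\cdot\nabla R_\sigma=I-\sigma R_\sigma$ are bounded on $L^2(\R^d\times\Sph)$. Differentiation of~\eqref{eq:resolvent} shows that $R_\sigma$ is also bounded on $L^2(\Sph;H^1(\R^d))$. In view of~\eqref{eq:restrict}, the two brackets give~\eqref{eq:split}.

Under (B), the function $\varphi$ is the restriction to $\Omega$ of $R_1G$, where $G\coloneqq\one_\Omega(m\psi+(1-\sigma)\varphi)$. Lemma~\ref{lem:angular} gives $\norm{G}_{L^2(\R^d;H^s(\Sph))}\lesssim\norm{\psi}_\Omega$. By the first bound in~\eqref{eq:sphere}, condition~\eqref{eq:slab} holds with $a(\xi)=C\norm{\widehat G(\xi,\cdot)}_{H^s(\Sph)}$. We conclude by Lemma~\ref{lem:free} and~\eqref{eq:restrict}.
\end{proof}

\subsection{Numerical scheme}

Let $\T$ be a finite partition of $\Omega$ into Lipschitz polytopes of diameter at most $h$. Let $\Pk$ be the space of discontinuous piecewise polynomials of total degree at most $k$, and let $\Pi$ be the $L^2(\Omega)$-orthogonal projection onto $\Pk$. Our only assumption on the mesh is that, for $r=1,\dots,k+1$,
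\begin{equation}\label{eq:approx}
\norm{w-\Pi w}_\Omega^2+h\sum_{K\in\T}\norm{w-\Pi w}_{L^2(\p K)}^2\leq C_\T h^{2r}\norm{w}_{H^r(\Omega)}^2\qquad\forall w\in H^r(\Omega).
\end{equation}
This follows from the Poincar\'e, trace and inverse inequalities whenever each element, rescaled to unit diameter, is the image of a cube under a bi-Lipschitz map with uniform constants. Thus it holds for shape-regular simplicial meshes, and also for polytopal meshes with arbitrarily many small faces, such as those produced by agglomeration~\cite{CDGH}.

Let $V_h\coloneqq L^2(\Sph;\Pk)$, and let $\Sigma$ be the union of the interior faces. For $w\in W+V_h$, we define on $\Sigma$ the traces $w^\pm(x,v)\coloneqq\lim_{\tau\downarrow0}w(x\pm\tau v,v)$ and the jump $[w]\coloneqq w^+-w^-$. The jump vanishes for $w\in W$. The inner product $(\cdot,\cdot)_\Sigma$ and norm $\abs{\cdot}_\Sigma$ on $\Sigma\times\Sph$ carry the weight $\abs{v\cdot n}$, with $n$ a normal to the face. Derivatives are taken elementwise from now on. The upwind bilinear form is
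\begin{subequations}
\begin{align}
B(w,z)&\coloneqq(v\cdot\nabla w+\sigma w-Qw,z)+([w],z^+)_\Sigma+(w,z)_{\Gamma_-}\label{eq:B1}\\
&\phantom{:}=(w,-v\cdot\nabla z+\sigma z-Q^*z)-(w^-,[z])_\Sigma+(w,z)_{\Gamma_+},\label{eq:B2}
\end{align}
\end{subequations}
for $w,z\in W+V_h$, where the second line follows by integration by parts. Averaging the two expressions gives
\begin{equation}\label{eq:energy}
B(w,w)=(\sigma w-Qw,w)+\tfrac12\abs{[w]}_\Sigma^2+\tfrac12\abs{w}_\Gamma^2\gtrsim\tn{w}^2\coloneqq\norm{w}^2+\abs{[w]}_\Sigma^2+\abs{w}_\Gamma^2.
\end{equation}

\paragraph{Numerical method.}
The approximation $u_h\in V_h$ is the unique solution of
\begin{equation}
B(u_h,z_h)=(f,z_h)+(g,z_h)_{\Gamma_-}\qquad\forall z_h\in V_h.
\end{equation}
By~\eqref{eq:B1}, it satisfies $B(u-u_h,z_h)=0$ for all $z_h\in V_h$. We shall compare the error in the scalar flux with the quantity
\begin{equation}
\E\coloneqq\tn{u-u_h}+h^{1/2}\norm{(I-\Pi)(v\cdot\nabla u)}.
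\end{equation}
The following lemma is the estimate of~\cite{JP86}, with an additional term that allows for rough solutions.

\begin{lemma}[Energy estimate]\label{lem:energy}
If $u=u_0+u_1$ with $u_0\in W$ and $u_1\in X^r$, $1\leq r\leq k+1$, then
$\E\lesssim\norm{u_0}_W+h^{r-1/2}\norm{u_1}_r$.
\end{lemma}

\begin{proof}
Let $\eta\coloneqq u_1-\Pi u_1$ and $e_h\coloneqq u_h-\Pi u_1$. Then $B(e_h,e_h)=B(u_0,e_h)+B(\eta,e_h)$. By~\eqref{eq:B1}, the first term is bounded by $C\norm{u_0}_W\tn{e_h}$. For the second term we use~\eqref{eq:B2}. Since $(\eta,v\cdot\nabla e_h)=0$, it follows from~\eqref{eq:approx} that $\abs{B(\eta,e_h)}\lesssim h^{r-1/2}\norm{u_1}_r\tn{e_h}$. Now~\eqref{eq:energy} bounds $\tn{e_h}$, and the triangle inequality bounds $\tn{u-u_h}$. Finally, $\norm{(I-\Pi)(v\cdot\nabla u)}\lesssim\norm{u_0}_W+h^{r-1}\norm{u_1}_r$.
\end{proof}

\section{Main results}

The first theorem shows that every angular moment of the error is smaller than $\E$ by the factor $h^{s/2}$. Recall that this factor is $h^{1/4}$ under (A), and $h^{1/4-\varepsilon}$ with arbitrarily small $\varepsilon>0$ under (B).

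\begin{theorem}[Upper bounds]\label{thm:upper}
Let $k\geq0$, and assume \textup{(A)} or \textup{(B)}. For every Lipschitz function $m$ on $\Sph$,
\begin{equation}\label{eq:gain}
\norm{\avg{m(u-u_h)}}_\Omega\lesssim h^{s/2}\,\E.
\end{equation}
In particular, if $u\in X^r$ with $1\leq r\leq k+1$, then
\begin{equation}\label{eq:smooth}
\norm{\avg{m(u-u_h)}}_\Omega\lesssim h^{r-1/2+s/2}\norm{u}_r.
\end{equation}
If $g=0$ and $f=q\in L^2(\Omega)$ is independent of $v$, then
\begin{equation}\label{eq:rough}
\tn{u-u_h}\lesssim h^{s/2}\norm{q}_\Omega,\qquad\norm{\avg{m(u-u_h)}}_\Omega\lesssim h^{s}\norm{q}_\Omega.
\end{equation}
\end{theorem}

\begin{proof}
Let $e\coloneqq u-u_h$ and $\psi\in L^2(\Omega)$. Let $\varphi$ solve~\eqref{eq:adjoint}, and write $\varphi=\varphi_0+\varphi_1$ as in Theorem~\ref{thm:split}. With $\eta\coloneqq\varphi_1-\Pi\varphi_1$, formula~\eqref{eq:B2} and Galerkin orthogonality give
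\begin{equation}
(\avg{me},\psi)_\Omega=B(e,\varphi)=B(e,\varphi_0)+B(e,\eta).
\end{equation}
Since $[\varphi_0]=0$, it follows from~\eqref{eq:B2} that $\abs{B(e,\varphi_0)}\lesssim\tn{e}\norm{\varphi_0}_W$. For the last term we use~\eqref{eq:B1} instead. As $\eta$ is orthogonal to $V_h$ and $v\cdot\nabla u_h\in V_h$, we have
\[
B(e,\eta)=\big((I-\Pi)(v\cdot\nabla u),\eta\big)+(\sigma e-Qe,\eta)+([e],\eta^+)_\Sigma+(e,\eta)_{\Gamma_-}.
\]
By~\eqref{eq:approx}, $\norm{\eta}\lesssim h\norm{\varphi_1}_1$ and $\abs{\eta^+}_\Sigma+\abs{\eta}_\Gamma\lesssim h^{1/2}\norm{\varphi_1}_1$. Hence
\[
\abs{(\avg{me},\psi)_\Omega}\lesssim\E\big(\norm{\varphi_0}_W+h^{1/2}\norm{\varphi_1}_1\big)\lesssim h^{s/2}\E\norm{\psi}_\Omega,
\]
which proves~\eqref{eq:gain}. Lemma~\ref{lem:energy} with $u_0=0$ then yields~\eqref{eq:smooth}. If $f=q$ and $g=0$, Theorem~\ref{thm:split} also applies to $u$ itself. Lemma~\ref{lem:energy} with $r=1$ then gives $\E\lesssim h^{s/2}\norm{q}_\Omega$, and~\eqref{eq:rough} follows.
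\end{proof}

The second theorem shows that the exponents obtained under (A) are attained, already for constant absorption and no scattering.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\Omega=(0,1)^2$, $\sigma=1$ and $Q=0$, and let $\mu$ be the uniform measure on the circle. For every $k\geq0$, there are a constant $c>0$ and a sequence of quasi-uniform meshes with $h\to0$, satisfying~\eqref{eq:approx} uniformly, such that the following statements hold on each mesh.
\begin{itemize}
\item[\textup{(i)}] There is a nonzero solution $u\in X^{k+1}$ with $\norm{\avg{u-u_h}}_\Omega\geq c\,h^{k+3/4}\norm{u}_{k+1}$.
\item[\textup{(ii)}] There is a nonzero $q\in L^2(\Omega)$ such that $\norm{\avg{u-u_h}}_\Omega\geq c\,h^{1/2}\norm{q}_\Omega$ for the data $f=q$, $g=0$.
\end{itemize}
For $k=0$, the meshes are conforming, shape-regular triangulations.
\end{theorem}

The proof is given in Section~\ref{sec:lower}.

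\begin{remark}[Scope of the lower bounds]\label{rem:scope}
By the uniform boundedness principle, there is also a single $u\in X^{k+1}$ for which the error on these meshes is not $O(h^{k+3/4+\varepsilon})$ for any $\varepsilon>0$. However, the solutions used in (i) are narrow beams. We do not determine whether~\eqref{eq:intro1} can be improved for solutions that are also smooth in $v$. Nor do we determine the worst-case orders for $k\geq1$ within the smaller class of shape-regular simplicial meshes, or whether the loss of $\varepsilon$ under (B) is necessary.
\end{remark}

\begin{remark}[Criticality]
Let $\mu$ be the surface measure and let the scattering be isotropic. Define $Sq\coloneqq\avg{u}$ and $S_hq\coloneqq\avg{u_h}$ for the data $f=q$, $g=0$. The reversal $v\mapsto-v$ exchanges~\eqref{eq:B1} and~\eqref{eq:B2}, so $S_h$ is self-adjoint on $L^2(\Omega)$. By~\eqref{eq:rough}, $S_h$ converges to $S$ in operator norm at the rate $h^s$. Let $\nu\geq0$ be a bounded fission cross section. Weyl's inequality shows that the ordered eigenvalues of $\nu^{1/2}S_h\nu^{1/2}$ differ from those of $\nu^{1/2}S\nu^{1/2}$ by $O(h^s)$, uniformly in their index. The largest of these is the effective multiplication factor.
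\end{remark}

\section{Proof of the lower bounds}\label{sec:lower}

We adopt the setting of Theorem~\ref{thm:lower}. Since $Q=0$, the directions decouple. Let $b_v$ and $\tn{\cdot}_v$ denote the form $B$ and the norm $\tn{\cdot}$ for a single direction, so that $\frac12\tn{w}_v^2\leq b_v(w,w)\leq\tn{w}_v^2$. We consider the nearly horizontal directions
\[
v=(v_1,\theta),\qquad v_1=\sqrt{1-\theta^2},\qquad0\leq\theta\leq\tfrac14,
\]
on which $\mathrm{d}\mu$ is comparable to $\mathrm{d}\theta$. Normals on $\Sigma$ are oriented so that $v\cdot n\geq0$.

In the meshes below, $\Sigma$ has length $O(h^{-1})$, and every edge is horizontal, vertical or of slope $\pm1$. Let $\Sigma_0$ be the union of the horizontal interior edges. On $\Sigma\setminus\Sigma_0$ we have $v\cdot n\geq\frac12$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:L1}
\int_{\Sigma\setminus\Sigma_0}\abs{[w]}\lesssim h^{-1/2}\tn{w}_v,\qquad\theta\int_{\Sigma_0}\abs{[w]}\leq(\theta\abs{\Sigma_0})^{1/2}\tn{w}_v,
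\end{equation}
and similarly $\theta\int\abs{w}\lesssim\theta^{1/2}\tn{w}_v$ on the top and bottom sides of $\Omega$.

Each example is built from a piecewise smooth profile $Z=Z(x_2)$ with $\abs{Z}\leq1$, which is continuous except possibly across $\Sigma_0$. We set
\begin{equation}\label{eq:phipsi}
\phi\coloneqq(1-x_1)Z,\qquad\psi\coloneqq(2-x_1)Z.
\end{equation}
For $w\in\Pk$, we write $v\cdot n=v_1n_1+\theta n_2$ in~\eqref{eq:B1} and integrate by parts in $x_1$ only. Since $\phi$ vanishes at $x_1=1$, this gives
\begin{equation}\label{eq:identity}
b_v(w,\phi)=(w,\psi)_\Omega+(v_1-1)(w,Z)_\Omega+\theta\Big[(\p_2w,\phi)_\Omega+\int_\Sigma n_2[w]\phi^++\int_{\{x_2=0\}}w\phi\Big].
\end{equation}
Moreover, $v\cdot\nabla w$ is orthogonal to $\phi-\Pi\phi$, so
\begin{equation}\label{eq:proj}
\abs{b_v(w,\phi-\Pi\phi)}\lesssim h^{-1/2}\norm{\phi-\Pi\phi}_{L^\infty(\Omega)}\tn{w}_v.
\end{equation}

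To prove (ii), we shall show that an oscillatory source produces a much larger discrete scalar flux than exact scalar flux. The next lemma bounds the latter.

\begin{lemma}\label{lem:exact}
Let $f=\psi$ and $g=0$. Suppose that $\int_0^1Z=0$ and that $\abs{\int_0^yZ}\leq L$ for all $y\in(0,1)$. Then
\begin{equation}\label{eq:compare}
(\avg{u_h-u},\psi)_\Omega\geq\frac12\int_\Sph\tn{u_h}_v^2\dd\mu-4L.
\end{equation}
\end{lemma}

\begin{proof}
Testing the scheme with $u_h$ gives $(\avg{u_h},\psi)_\Omega=\int_\Sph b_v(u_h,u_h)\dd\mu$. Let $\Psi\coloneqq(2-x_1)\int_0^{x_2}Z$, and extend $\psi$ and $\Psi$ by zero. Then $\psi=\p_2\Psi$ in $\R^2$, and $u$ is the restriction of $R_1\psi$. The mean of $(1+\mathrm{i}v\cdot\xi)^{-1}$ over the circle is $(1+\abs{\xi}^2)^{-1/2}$. Hence
\[
(\avg{u},\psi)_\Omega=\int_{\R^2}\frac{\abs{\widehat\psi}^2}{(1+\abs{\xi}^2)^{1/2}}\dd\xi\leq\norm{\psi}_\Omega\norm{\Psi}_\Omega\leq4L.\qedhere
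\]
\end{proof}

\subsection{Degree $k\geq1$}

Let $N$ be a large integer, $h\coloneqq1/N$ and $\ell\coloneqq h/3$. Define $0=y_0<\dots<y_{2N}=1$ by $y_j-y_{j-1}=\ell$ for odd $j$ and $y_j-y_{j-1}=2\ell$ for even $j$. We replace the interior lines $x_2=y_j$ by finely serrated curves. Let $\gamma_0\coloneqq0$, $\gamma_{2N}\coloneqq1$ and
\[
\gamma_j(x_1)\coloneqq y_j+\operatorname{dist}(x_1,\ell^2\Z),\qquad1\leq j\leq2N-1.
\]
The elements are
\[
K_{ij}\coloneqq\{x:(i-1)\ell<x_1<i\ell,\ \gamma_{j-1}(x_1)<x_2<\gamma_j(x_1)\},\qquad1\leq i\leq3N,\ 1\leq j\leq2N.
\]
They are uniformly bi-Lipschitz images of squares of side $\ell$, so~\eqref{eq:approx} and the usual inverse inequalities hold. The set $\Sigma_0$ is empty. Each $K_{ij}$ differs from the rectangle $R_{ij}\coloneqq((i-1)\ell,i\ell)\times(y_{j-1},y_j)$ by a set of area $O(h^3)$.

Let $L_k$ be the Legendre polynomial of degree $k$ on $(0,1)$ with $L_k(1)=1$, and set
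\[
Z(y)\coloneqq(-1)^{kj}L_k\Big(\frac{y-y_{j-1}}{y_j-y_{j-1}}\Big)\qquad\text{for }y\in(y_{j-1},y_j).
\]
Since $L_k(0)=(-1)^k$, the function $Z$ is continuous, with Lipschitz constant $O(h^{-1})$. The serration penalizes jumps across the curves $\gamma_j$, so that the method acts in the variable $x_2$ much like a continuous Galerkin method. The profile $Z$ is a spurious stationary mode of that method, whose loss of accuracy for first-order equations goes back to~\cite{Dup}. The next lemma makes this precise. It shows that $Z$ is propagated almost unchanged for all $\theta\ll h^{1/2}$, whereas exact transport averages it out as soon as $\theta\gg h$.

\begin{lemma}[A spurious mode]\label{lem:mode}
We have $\norm{\phi-\Pi\phi}_{L^\infty(\Omega)}\lesssim h$ and $\tn{\Pi\phi}_v\lesssim1$. For $0\leq\theta\leq h^{1/2}$,
\begin{equation}\label{eq:mode}
\abs{b_v(w,\Pi\phi)-(w,\psi)_\Omega}\lesssim(\theta h^{-1/2}+h^{1/4})\tn{w}_v\qquad\forall w\in\Pk.
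\end{equation}
\end{lemma}

\begin{proof}
Let $Z_j$ be the polynomial that agrees with $Z$ on $(y_{j-1},y_j)$. The element $K_{ij}$ extends beyond this strip by at most $\ell^2$, so $\abs{\phi-(1-i\ell)Z_j}\lesssim h$ on $K_{ij}$. The projection $\Pi$ is stable in $L^\infty$ by the inverse inequality, which gives the first bound. The second follows because the jumps of $\Pi\phi$ are $O(h)$.

Now let $w\in\Pk$, and extend $w|_{K_{ij}}$ to $\R^2$ as a polynomial. For fixed $x_1$, the function $\p_2w$ has degree less than $k$ in $x_2$, so $\int_{R_{ij}}\phi\,\p_2w=0$. Also $\abs{\p_2w}\lesssim h^{-2}\norm{w}_{L^2(K_{ij})}$ on $K_{ij}\cup R_{ij}$. Therefore $\abs{\int_{K_{ij}}\phi\,\p_2w}\lesssim h\norm{w}_{L^2(K_{ij})}$. Summing over the $O(h^{-2})$ elements yields $\abs{(\p_2w,\phi)_\Omega}\lesssim\norm{w}_\Omega$. It follows from~\eqref{eq:L1}, \eqref{eq:identity} and~\eqref{eq:proj} that the left-hand side of~\eqref{eq:mode} is bounded by
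\[
C\big(\theta^2+\theta+\theta h^{-1/2}+\theta^{1/2}+h^{1/2}\big)\tn{w}_v.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}(ii) for $k\geq1$.}
Take $q=\psi$. Since $\int_0^1Z^2=(2k+1)^{-1}$, we have
\[
b_v(u_h,\Pi\phi)=(\psi,\Pi\phi)_\Omega=(\psi,\phi)_\Omega+O(h)\gtrsim1
\]
for small $h$. By~\eqref{eq:mode} with $w=u_h$, it follows that $\tn{u_h}_v\gtrsim1$ for $0\leq\theta\leq h^{1/2}$. The profile $Z$ has zero mean on each $(y_{j-1},y_j)$, so Lemma~\ref{lem:exact} applies with $L=h$. It gives $(\avg{u_h-u},\psi)_\Omega\geq ch^{1/2}-4h$. As $\norm{\psi}_\Omega\leq2$, this proves (ii). \qed

\paragraph{Proof of Theorem~\ref{thm:lower}(i) for $k\geq1$.}
Let $\delta\in(0,1)$ be chosen below, and let $\Theta$ be the set of directions with $\frac12\delta h^{1/2}\leq\theta\leq\delta h^{1/2}$. We take the data $f$ and $g$ for which
\[
u(x,v)=U(x)\one_\Theta(v),\qquad U(x)\coloneqq x_2^{k+1}.
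\]
Then $u_h=0$ for $v\notin\Theta$. Fix $v\in\Theta$, and let $h$ be so small that $\theta\geq h$.

Let $U_I\in\Pk$ be equal on $K_{ij}$ to the polynomial in $x_2$ that interpolates $U$ at $k+1$ equally spaced points of $[y_{j-1},y_j]$, including both endpoints. The function $\eta\coloneqq U-U_I$ satisfies
\[
\abs{\eta}\lesssim h^{k+1},\qquad\p_1\eta=0,\qquad\abs{\p_2\eta}\lesssim h^k,\qquad\abs{[\eta]}\lesssim h^{k+2}.
\]
The last bound holds because $\eta$ has no jump across vertical edges, and because the polynomials on both sides of $\gamma_j$ vanish at $x_2=y_j$. Let $e_h\coloneqq u_h-U_I$. For $w\in\Pk$, the inverse inequality gives $\int_\Sigma\abs{w^+}\lesssim h^{-1}\norm{w}_\Omega$. Galerkin orthogonality and~\eqref{eq:B1} therefore imply that
\begin{equation}\label{eq:erroreq}
b_v(e_h,w)=b_v(\eta,w)=\theta(\p_2\eta,w)_\Omega+O(h^{k+1})\tn{w}_v.
\end{equation}
The choice $w=e_h$ shows that $\tn{e_h}_v\lesssim\theta h^k$.

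Next we choose $w=\Pi\phi$. Since $\p_2\eta\in\Pk$, we have $(\p_2\eta,\Pi\phi)_\Omega=(\p_2\eta,\phi)_\Omega$. Replacing each $K_{ij}$ by $R_{ij}$ changes this integral by $O(h^{k+1})$. On $R_{ij}$, the profile $Z$ is orthogonal to polynomials of degree less than $k$, so only the leading term $(k+1)x_2^k$ of $\p_2\eta$ contributes. With $c_k\coloneqq(k+1)\int_0^1y^kL_k(y)\dd y>0$, we find that
\[
\begin{split}
(\p_2\eta,\Pi\phi)_\Omega&=\frac{c_k}{2}\sum_{j=1}^{2N}(-1)^{kj}(y_j-y_{j-1})^{k+1}+O(h^{k+1})\\
&=\frac{c_k}{2}N\ell^{k+1}\big(2^{k+1}+(-1)^k\big)+O(h^{k+1})\gtrsim h^k.
\end{split}
\]
We now combine~\eqref{eq:erroreq} for $w=\Pi\phi$ with~\eqref{eq:mode} for $w=e_h$, and use $u_h-U=e_h-\eta$. This yields
\[
(u_h-U,\psi)_\Omega\geq c\,\theta h^k-C(\delta+h^{1/4})\theta h^k-Ch^{k+1},
\]
with $c,C>0$ independent of $\delta$. Fix $\delta$ with $C\delta\leq c/2$. For all small $h$, we obtain $(u_h-U,\psi)_\Omega\gtrsim h^{k+1/2}$ for every $v\in\Theta$. Integration over $\Theta$ gives $\norm{\avg{u-u_h}}_\Omega\gtrsim h^{k+1/2}\mu(\Theta)$. Since $\norm{u}_{k+1}\lesssim\mu(\Theta)^{1/2}$ and $\mu(\Theta)\gtrsim h^{1/2}$, statement (i) follows. \qed

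\subsection{Degree $k=0$}

Let $M\geq1$ be an integer to be fixed below, and let $N$ be a large integer. Set
\[
D\coloneqq\frac1{2MN},\qquad\ell\coloneqq\frac DN,\qquad h\coloneqq2\ell,\qquad\text{so that }h=4MD^2.
\]
Let $\T$ be the partition of $\Omega$ cut out by the lines $x_1\in\ell\Z$, $x_2\pm x_1\in2\ell\Z$ and $x_2\in D\Z$. The first three families of lines produce right isosceles triangles with vertical hypotenuses. Each horizontal line bisects the triangles that it crosses. Thus $\T$ is a conforming triangulation, shape-regular and quasi-uniform independently of $M$ and $N$, and $\abs{\Sigma_0}\leq D^{-1}$.

\paragraph{Proof of Theorem~\ref{thm:lower}(ii) for $k=0$.}
Take $Z\coloneqq\operatorname{sign}\sin(\pi x_2/D)$ and $q=\psi$. Then $Z$ is constant on each element, so $\norm{\phi-\Pi\phi}_{L^\infty(\Omega)}\leq h$. Let $D\leq\theta\leq h/D$, noting that $h/D=2/N\leq\frac14$ for large $N$. In this range, both $1$ and $\theta h^{-1/2}$ are at most $(\theta/D)^{1/2}$. By~\eqref{eq:L1}, \eqref{eq:identity} and~\eqref{eq:proj},
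\[
1\lesssim(\psi,\Pi\phi)_\Omega=b_v(u_h,\Pi\phi)\lesssim(\theta/D)^{1/2}\tn{u_h}_v,
\]
with constants independent of $M$. Lemma~\ref{lem:exact} applies with $L=D$ and gives
\[
(\avg{u_h-u},\psi)_\Omega\geq c\int_D^{h/D}\frac D\theta\dd\theta-4D=\big(c\log(4M)-4\big)D.
\]
We fix $M$ so that $c\log(4M)\geq5$. Then $D$ is a fixed multiple of $h^{1/2}$, and (ii) follows. \qed

\paragraph{Proof of Theorem~\ref{thm:lower}(i) for $k=0$.}
We keep the same meshes, and now take $Z\coloneqq\cos(\pi x_2/D)$ in~\eqref{eq:phipsi}. Let $\Theta$ be the set of directions with $0\leq\theta\leq\delta h^{1/2}$, where $\delta\in(0,1)$, and choose the data for which $u=\phi\one_\Theta$. Fix $v\in\Theta$, and let $e\coloneqq\phi-u_h$.

We first show that numerical diffusion makes $e$ of order one. The function $\chi\coloneqq\sin(\pi x_2/D)$ vanishes on $\Sigma_0$ and on the top and bottom sides of $\Omega$. Integration by parts and~\eqref{eq:L1} give
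\[
\abs{(u_h,Z)_\Omega}=\frac D\pi\abs{(u_h,\p_2\chi)_\Omega}\leq\frac D\pi\int_{\Sigma\setminus\Sigma_0}\abs{[e]}\lesssim\tn{e}_v.
\]
Since $\frac14=(\phi,Z)_\Omega=(e,Z)_\Omega+(u_h,Z)_\Omega$, it follows that $\tn{e}_v\geq c$, with $c>0$ independent of $\delta$. By Galerkin orthogonality and~\eqref{eq:B2},
\[
\tfrac12\tn{e}_v^2\leq b_v(e,e)=b_v(e,\phi)=(e,\phi-v\cdot\nabla\phi)_\Omega+\theta\int_{\{x_2=1\}}e\phi.
\]
We have $\abs{\phi-v\cdot\nabla\phi-\psi}\lesssim\theta^2+\theta/D\lesssim\delta$. Therefore
\[
(e,\psi)_\Omega\geq\tfrac12\tn{e}_v^2-C(\delta+h^{1/4})\tn{e}_v\geq\tfrac14c^2,
\]
once $\delta$ is fixed sufficiently small and $h$ is small. Integration over $\Theta$ gives $\norm{\avg{u-u_h}}_\Omega\gtrsim\mu(\Theta)$. Since $\norm{u}_1\lesssim h^{-1/2}\mu(\Theta)^{1/2}$ and $\mu(\Theta)\gtrsim h^{1/2}$, we conclude that $\norm{\avg{u-u_h}}_\Omega\gtrsim h^{3/4}\norm{u}_1$. This completes the proof of Theorem~\ref{thm:lower}. \qed

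\appendix

\section{Two inequalities on the sphere}\label{app}

We deduce~\eqref{eq:sphere} from the following classical inequalities, see~\cite[Chapter~1, Section~11]{LM} and~\cite{Str}. For $0<s<\frac12$, all $\chi\in H^s(\R)$ and all intervals $I$,
\begin{equation}\label{eq:oned}
\big\lVert\abs{y}^{-s}\chi\big\rVert_{L^2(\R)}+\norm{\one_I\chi}_{H^s(\R)}\leq C_s\norm{\chi}_{H^s(\R)}.
\end{equation}
By rotation invariance, we may take $\omega$ to be the north pole. Using a fixed smooth partition of unity, we may assume that $\chi$ vanishes in a fixed neighbourhood of one of the two poles. We pass to stereographic coordinates $y\in\R^{d-1}$ from that pole, which preserve the $H^s$ norm up to constants.

In these coordinates, the set $\{v\cdot\omega>c\}$ is a ball or the complement of a ball. By Plancherel's theorem, the norm of $H^s(\R^{d-1})$ is equivalent to the sum of the $L^2(\R^{d-2};H^s(\R))$ norms taken along the coordinate directions. Every line meets a ball in an interval, so the second bound in~\eqref{eq:oned} gives the second bound in~\eqref{eq:sphere}, uniformly in $c$. Finally, on the support of $\chi$, the weight $\abs{v\cdot\omega}$ is comparable to the distance from $y$ to the unit sphere of $\R^{d-1}$. After flattening that sphere in finitely many charts, the first bound in~\eqref{eq:oned}, applied in the normal variable, gives the first bound in~\eqref{eq:sphere}.

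\end{document}
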